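\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\Qb{\overline{\mathbb Q}}
\def\sA{\mathcal{A}}
\def\sO{\mathcal{O}}
\def\sD{\mathcal{D}}
\def\sH{\mathcal{H}}
\def\gr{\operatorname{gr}}
\def\ord{\operatorname{ord}}
\def\wt{\widetilde}
\def\ol{\overline}

\title{Frobenius structure and local exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Integrality of mirror maps and instanton numbers is derived from $p$-adic Frobenius structures with a special divisibility property, which is usually extracted from geometry. For operators of any order with a point of maximal unipotent monodromy, we prove that an overconvergent Frobenius structure has this property as soon as the local exponents satisfy certain linear inequalities. Every irreducible operator of this type with a Frobenius structure for infinitely many primes is equivalent to an essentially unique operator which satisfies them. Under the same inequalities, a Frobenius structure at a single prime determines all accessory parameters. No geometric origin is assumed.
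\end{abstract}
\maketitle

\section{Introduction and main results}

Write $\theta=t\frac{d}{dt}$ and consider an operator
\[
L=\theta^n+a_1\theta^{n-1}+\dots+a_n,\qquad n\ge2,
\]
with coefficients in $\Q(t)$, or in $\Q_p(t)$ once a prime $p$ is fixed. Throughout the paper such operators are monic and Fuchsian, with rational local exponents. One says that $L$ is of \emph{MUM type} if all $a_j$ vanish at $t=0$. It then has solutions $F_0$ and $F_0\log t+F_1$ with power series $F_0=1+O(t)$ and $F_1=O(t)$. Its \emph{canonical coordinate} is $q=t\exp(F_1/F_0)$.

Let $E_p$ be the completion of $\Q(t)$ for the Gauss norm. An element of $E_p$ is \emph{overconvergent} if, up to a power of $p$, it has the form $\sum_{m\ge1}p^mP_m/Q^{m}$ with $P_m,Q\in\Z_p[t]$, $Q\not\equiv0\pmod p$ and $\deg P_m=O(m)$. These elements form a field containing $\Q_p(t)$. If $y(t)$ is a solution of $L$, then $y(t^p)$ is a solution of
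\[
L^\sigma=\theta^n+p\,a_1(t^p)\theta^{n-1}+\dots+p^na_n(t^p).
\]

\begin{definition}\label{def-frob}
A \emph{Frobenius structure} of $L$ at $p$ is an operator $\sA=\sum_{j=0}^{n-1}A_j\theta^j$ with overconvergent coefficients such that $1\mapsto\sA$ defines an isomorphism of left $E_p[\theta]$-modules
\[
\Psi:\ E_p[\theta]/E_p[\theta]L\longrightarrow E_p[\theta]/E_p[\theta]L^\sigma .
\]
For $L$ of MUM type we call it \emph{integral} if, after multiplication by a constant, all $A_j$ lie in $\Z_p[[t]]$ and $A_0(0)=1$. In that case we put $\alpha_j=A_j(0)$.
\end{definition}

Thus $y(t)\mapsto\sA(y(t^p))$ takes solutions of $L$ to solutions of $L$. The notion goes back to Dwork, and Gauss--Manin connections have such a structure for almost all $p$, see \cite[Chapter 22]{Ke}.

Arithmetic applications need the integral version. Beukers and Vlasenko proved that it implies $F_0,q\in\Z_p[[t]]$. For self-dual operators of order $4$ with $\alpha_1=0$ it also implies $p$-integrality of the instanton numbers \cite[Theorems 1.4 and 1.7]{IN}. They obtained integral coefficients $A_j$ for the simplicial and hyperoctahedral families from higher Hasse--Witt conditions, and in \cite{BV} they expressed the constants $\alpha_j$ of these families through $p$-adic zeta values.

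Two general questions lie behind these examples. The first is when a Frobenius structure is integral. In \cite[Remark 1.3]{IN} this is expected for Calabi--Yau families with enough symmetry, and Vargas-Montoya \cite{VM} asks when a Frobenius structure forces integrality of $q$. The second is which operators with given singular points and exponents have a Frobenius structure at all. This is a form of Dwork's accessory parameter problem, see \cite{Be}. We show that both questions are governed by the local exponents.

Let $S$ be a finite Galois stable subset of $\PP^1$ which contains $0$, $\infty$ and all singular points of $L$, including the apparent ones. Let $\rho_1(s)\le\dots\le\rho_n(s)$ be the exponents at $s\in S$, and $N_s$ their least common denominator. The set $S$ with these exponents is the \emph{Riemann scheme} of $L$. Put
\begin{equation}\label{degrees}
d_i=\rho_i(0)+\rho_i(\infty)+\sum_{s\in S\setminus\{0,\infty\}}\bigl(\rho_i(s)-i+1\bigr),
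\qquad h_i=d_1+\dots+d_i .
\end{equation}
Adding ordinary points to $S$ does not change these numbers. The Fuchs relation says that $h_n=0$.

\begin{definition}\label{def-stable}
The Riemann scheme, and the operator $L$, are \emph{stable} if $h_1,\dots,h_{n-1}>0$. A prime $p>n$ is \emph{good} if the points of $S$ are distinct modulo $p$, and if $p\nmid N_s$ and $p>N_s(\rho_n(s)-\rho_1(s))$ for all $s\in S$.
\end{definition}

\begin{theorem}\label{main1}
Let $L$ be a stable operator of MUM type with a Frobenius structure at a good prime $p$. Then this structure is integral, and it is unique up to a constant factor. When $A_0(0)=1$, the matrix of $\Psi$ in the bases $1,\theta,\dots,\theta^{n-1}$ belongs to $GL_n(R)$, where
\[
R=\text{$p$-adic completion of }\Z_p[t,1/D],\qquad D=\prod_{s\in S\setminus\{0,\infty\}}(1-t/s).
\]
Conversely, if an operator of MUM type has an integral Frobenius structure at a good prime, then all $h_i\ge0$.
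\end{theorem}

Hence the integrality theorems of \cite{IN} hold for every stable operator of MUM type with a Frobenius structure at a good prime. Stability is easy to test. For the quintic operator $\theta^4-5t\prod_{i=1}^4(5\theta+i)$ one finds $(d_i)=(\frac15,\frac25,-\frac25,-\frac15)$. The hyperoctahedral operator of order $4$ in \cite{BV} has exponents $0,1,1,2$ at $\pm\frac14,\pm\frac18$ and $1,2,2,3$ at $\infty$, so $(d_i)=(1,2,-2,-1)$. Both operators are stable.

On the other hand, $\theta^2-t(\theta+\frac12)(\theta+\frac32)$ has $h_1=-\frac12$, so its Frobenius structure is not integral at any good prime. This operator is \emph{equivalent} to the stable operator $\theta^2-t(\theta+\frac12)^2$, in the sense that they define isomorphic $\Q(t)[\theta]$-modules. Our second theorem says that this is the general situation.

\begin{theorem}\label{main2}
Let $L\in\Q(t)[\theta]$ be irreducible and of MUM type, and suppose that it has a Frobenius structure for infinitely many primes. Then $L$ is equivalent to a stable operator $L^\natural\in\Q(t)[\theta]$ of MUM type, which is unique up to multiplication of its solutions by a rational function. In particular, the canonical coordinate of $L^\natural$ is $p$-integral for all but finitely many of these primes.
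\end{theorem}

The proof uses just one prime, outside a finite set which depends on $L$.

We turn to the second question. Operators with a given Riemann scheme depend on $\frac12(n-1)(n|S|-2n-2)$ accessory parameters. For the hyperoctahedral scheme above there are $21$ of them.

\begin{theorem}\label{main3}
Fix a stable Riemann scheme and a good prime $p>2n$. At most one operator $L\in\Q_p(t)[\theta]$ with this scheme has a Frobenius structure at $p$. If it exists, it has the following properties.
\begin{itemize}
\item[(i)] Suppose that at each $s\in S$ the sum $\rho_i(s)+\rho_{n+1-i}(s)$ is an integer independent of $i$. Then $L$ is self-dual, that is, conjugate to its monic adjoint by a rational function.
\item[(ii)] Suppose that $p>4n$ and that at each $s\in S$ the exponents form an arithmetic progression. Then $L$ is the $(n-1)$st symmetric power of an operator of order $2$.
\end{itemize}
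\end{theorem}

This gives an analogue of Deligne's finiteness theorem \cite{De}, with the Frobenius structure in place of the Hodge structure.

\begin{corollary}\label{finite}
Fix $n$ and $S\subset\PP^1(\Qb)$. Consider the stable operators of order $n$ in $\Q(t)[\theta]$ which are nonsingular outside $S$ and have a Frobenius structure for all but finitely many primes. Up to multiplication of the solutions by a rational function, there are only finitely many of them.
\end{corollary}

Our methods come from nonabelian Hodge theory. For Picard--Fuchs operators of Calabi--Yau type the $d_i$ are the degrees of the Hodge bundles, compare \cite{DHT}, and stability reflects their positivity. The module $M^+$ of Section~\ref{sec:lattices} is due to Faltings \cite{Fa}. Modulo $p$ it is the inverse Cartier transform of Ogus and Vologodsky \cite{OV}, and it is one step of the Higgs--de Rham flow of Lan, Sheng and Zuo \cite{LSZ}. An isomorphism $M\cong M^+$ is called a Fontaine--Laffaille structure. Such structures, or their periodic variants, have been obtained from geometry \cite{Fa,KS}, from rigidity \cite{EG}, and in order $2$ from canonical liftings of curves \cite{Mo}. Here we deduce one from the Frobenius structure alone.

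The comparison of lattices is Langton's argument \cite{La}; a similar comparison for Higgs--de Rham flows appears in \cite{KYZ}. The filtration in Section~\ref{sec:general} is Simpson's \cite{Si}. Proposition~\ref{lifting} is the degree zero case of the degeneration theorem in \cite{Fa}, which we prove directly in our setting.

We do not compute the constants $\alpha_j$, so the conjecture of Candelas, de la Ossa and van Straten \cite{COS} on their values is not settled here. Also, Definition~\ref{def-frob} asks for overconvergence, which is not required in \cite{BV} and \cite{VM}. It is used in Proposition~\ref{regular}, and we do not know whether it can be dropped.

\section{Lattices preserved by the Frobenius structure}\label{sec:lattices}

Let $p$ be odd, $k=\ol\F_p$, and let $W$ be the ring of Witt vectors of $k$. Let $\sO$ be the $p$-adic completion of $W[t]_{(p)}$. It is a discrete valuation ring with residue field $k(t)$. We extend the Frobenius automorphism $\sigma$ of $W$ to $\sO$ by $\sigma(t)=t^p$. A bar denotes reduction modulo $p$.

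Choose a set $\Sigma\subset\PP^1(W)$ of representatives of $\PP^1(k)$, a finite subset $S\subset\Sigma$ containing $0$ and $\infty$, and positive integers $N_s$ prime to $p$, with $N_s=1$ for $s\notin S$. At $s\in\Sigma$ we use the parameter $z$ with $z^{N_s}=t-s$, or $z^{N_s}=1/t$ if $s=\infty$. The derivation $\delta=z\frac{d}{dz}$ equals $\theta$ times a unit of $W((z))=W[[z]][1/z]$.

Let $\sO_s\supset\sO$ be the $p$-adic completion of $W((z))$. Let $\sO_s^\dagger$ be its subring of series $\sum c_iz^i$ for which $|c_{-i}|$ decreases exponentially as $i\to\infty$. This is again a discrete valuation ring with residue field $k((z))$. Overconvergent elements of $E_p$ lie in $\sO_s^\dagger[1/p]$ for every $s$.

There are two semilinear Frobenius lifts on $\sO_s$, and both preserve $\sO_s^\dagger$. The first is $\sigma_s(z)=z^p$. The second extends $\sigma$ and is given by
\[
\sigma(z)=z^p\exp(-pu),\qquad u=-\frac{1}{pN_s}\log\frac{t^p-\sigma(s)}{(t-s)^p}\in\sO_s^\dagger,
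\]
with $u=0$ at $s=\infty$.

\begin{definition}\label{filtered}
Let $\ell<p$. A \emph{filtered module} with $\ell$ steps consists of a free $\sO$-module $M$ with a connection $\theta$, a basis $b_1,\dots,b_r$ with weights $w_i\in\{1,\dots,\ell\}$, and for each $s\in\Sigma$ a basis $e_1,\dots,e_r$ of $M\otimes\sO_s$. Writing $F_a$ for the span of the $b_i$ with $w_i\le a$, we require:
\begin{itemize}
\item[(i)] $\theta F_a\subset F_{a+1}$;
\item[(ii)] the $e_i$ with $w_i\le a$ span $F_a\otimes\sO_s$, and the transition matrix between $(b_i)$ and $(e_i)$ lies in $GL_r(W((z)))$;
\item[(iii)] the lattice $\Lambda_s=\sum W[[z]]e_i$ is preserved by $\delta$, and the \emph{residue}, that is, the action of $\delta$ on $\Lambda_s/z\Lambda_s$, is nilpotent;
\item[(iv)] if $s\notin S$, then $e_i=b_i$ and $\theta\Lambda_s\subset\Lambda_s$.
\end{itemize}
\end{definition}

The module $\gr M=\bigoplus_a\gr_aM$, where $\gr_aM=F_a/F_{a-1}$, inherits lattices from $M$. The connection induces a linear map $\vartheta$ on it which raises the weight by one.

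Every subquotient $V$ of the $k(t)$-vector space $\ol M$ has an induced $k[[z]]$-lattice at each $s$. Choose a basis $v_1,\dots,v_m$ of $V$ and put
\[
\deg V=\sum_{s\in\Sigma}\frac1{N_s}\ord_z(v_1\wedge\dots\wedge v_m),
\]
where the order is measured against the lattice at $s$. A rational function has as many zeros as poles, so the result is independent of the basis. The degree is additive in exact sequences, and it has the following property.
\begin{itemize}
\item[$(*)$] If an isomorphism $V\to V'$ maps each lattice of $V$ into the corresponding lattice of $V'$, then $\deg V\le\deg V'$. Equality holds exactly when all these maps of lattices are onto.
\end{itemize}
We call $\gr\ol M$ \emph{semistable} if it has degree $0$ and all its graded $\vartheta$-invariant subspaces have degree $\le0$.

Let $\wt M$ be the span of the elements $\wt b_i=p^{w_i-1}b_i$, and put $\wt e_i=p^{w_i-1}e_i$. Then $p\theta$ preserves $\wt M$, and on $\wt M/p\wt M\cong\gr\ol M$ it induces $\vartheta$. We will use repeatedly that
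\begin{equation}\label{estimate}
p^{\ell-1}M\subset\wt M\subset M,\qquad\quad \frac{p^m}{m!}\in p^{p-1}\Z_p\subset p^{\ell}\Z_p\quad\text{for }m\ge p .
\end{equation}
Define
\[
M^+=\sigma^*\wt M,\qquad \theta(\sigma^*v)=\sigma^*(p\theta v).
\]
For $s\notin S$ let $\Lambda_s^+$ be the $W[[z]]$-span of the elements $e_i^+=\sigma^*\wt b_i$. For $s\in S$ let it be the span of the elements $e_i^+=\tau_s(\wt e_i)$, where $\tau_s$ is the Taylor series
\begin{equation}\label{taylor}
\tau_s(v)=\sum_{m\ge0}\frac{u^m}{m!}\,\sigma^*\bigl((p\delta)^mv\bigr).
\end{equation}
Let $C_a=\sigma^*\bigl(\bigoplus_{b>a}\gr_b\ol M\bigr)$. This is a $\theta$-invariant subspace of $\ol M{}^+$.

\begin{lemma}\label{plus}
The transition matrix between $(\sigma^*\wt b_i)$ and $(e_i^+)$ lies in $GL_r(\sO_s^\dagger)$. The lattice $\Lambda_s^+$ is preserved by $\delta$ and has nilpotent residue. The lattice which it induces on $C_{a-1}/C_a=\sigma^*\gr_a\ol M$ is the Frobenius pullback of the lattice of $\gr_a\ol M$. In particular $\deg C_a=p\sum_{b>a}\deg\gr_b\ol M$.
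\end{lemma}

\begin{proof}
For $s\notin S$ this is immediate, because $\sigma$ preserves $W[[z]]$ and $\delta=(z/t)\theta$. Let $s\in S$. The matrices of all $\delta^m$ in the basis $(e_i)$ have entries in $W[[z]]$. On a thin annulus $\eta\le|z|<1$ we have $|\sigma(z)|<1$ and $|pu|\le p^{-2/3}<p^{-1/(p-1)}$. So the series $\tau_s(\wt e_i)$ converges on this annulus.

By \eqref{estimate} its terms with $m\ge p$ vanish modulo $p$. Those with $1\le m<p$ are integral, and they reduce to elements of $C_{w_i}\otimes k((z))$. Thus modulo $p$ the basis $(e_i^+)$ arises from $(\sigma^*\wt e_i)$ by adding terms of higher weight. This proves the statements about the transition matrix, the induced lattices and the degrees.

From $\sigma(z)\exp(pu)=z^p$ and $\delta(\sigma^*v)=(1-\delta u)\,\sigma^*(p\delta v)$ we get
\begin{equation}\label{taylor-rules}
\tau_s(fv)=\sigma_s(f)\,\tau_s(v),\qquad \delta\,\tau_s(v)=\tau_s(p\delta v).
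\end{equation}
So the matrix of $\delta$ in $(e_i^+)$ is obtained by applying $\sigma_s$ to the matrix of $p\delta$ in $(\wt e_i)$. The latter has entries in $W[[z]]$ and is nilpotent at $z=0$.
\end{proof}

By an \emph{overconvergent map} we mean a linear map $M[1/p]\to M^+[1/p]$ which commutes with $\theta$ and whose matrix has entries in $\sO_s^\dagger[1/p]$ for all $s$. A \emph{Frobenius structure} on $M$ is a bijective overconvergent map.

\begin{proposition}\label{regular}
Suppose that $M$ has a Frobenius structure. Then every overconvergent map $\Psi$ sends $\Lambda_s$ into $\Lambda_s^+[1/p]$, for all $s\in\Sigma$.
\end{proposition}

\begin{proof}
Let $H$ be the dual of $\operatorname{Hom}_{W[[z]]}(\Lambda_s,\Lambda_s^+)$. It has rank $r^2$ and nilpotent residue. Put $H'=H\otimes\sO_s$.

We first bound the operators $\binom{\delta}{m}$ on $H'[1/p]$. Formulas \eqref{taylor} and \eqref{taylor-rules} make sense at every $s$, and they identify $\sigma_s^*M$ with $\sigma^*M$ over $\sO_s[1/p]$. The Frobenius structure therefore gives isomorphisms of differential modules $H'[1/p]\cong(\sigma_s^\nu)^*H'[1/p]$ for all $\nu\ge1$. Now $(\sigma_s^\nu)^*H'$ is the direct sum of the subgroups $z^a\otimes H'$ with $0\le a<p^\nu$, and $\delta$ acts on such a summand as $a+p^\nu\delta$. The coefficients of the polynomial $\binom{a+p^\nu X}{m}$ have valuation at least
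\[
\sum_{i=1}^{\nu}\lfloor m/p^i\rfloor-\ord_p(m!)\ \ge\ -m/p^\nu .
\]
Put $Q_m(X)=\binom Xm^{r^2}$. It follows that $Q_m(\delta)$ has norm at most $c_\nu\,p^{r^2m/p^\nu}$ on $H'[1/p]$, with $c_\nu$ independent of $m$.

Take $\lambda\in H$ and write $\lambda(\Psi)=\sum f_iz^i$. As $\Psi$ commutes with $\delta$, we have
\[
\sum_iQ_m(i)f_iz^i=\bigl(Q_m(\delta)\lambda\bigr)(\Psi).
\]
The operator $(\delta-j)^{r^2}$ maps $z^jH$ into $z^{j+1}H$. Hence $Q_m(\delta)\lambda\in z^mH[1/p]$. For $i>0$ the coefficient of $z^{-i}$ on the right thus involves only coefficients of $\Psi$ of index less than $-m$. In the bases $(e_i)$ and $(e_i^+)$ these are $O(\eta^m)$ for some $\eta<1$. Moreover $|Q_m(-i)|\ge(m+i)^{-r^2}$. Therefore
\[
|f_{-i}|=O\bigl((m+i)^{r^2}p^{r^2m/p^\nu}\eta^m\bigr).
\]
Choose $\nu$ with $p^{r^2/p^\nu}\eta<1$ and let $m\to\infty$. We get $f_{-i}=0$.
\end{proof}

\begin{lemma}\label{subspaces}
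Suppose that $\gr\ol M$ is semistable. Then every $\theta$-invariant subspace $U\subset\ol M{}^+$ has degree $\le0$.
\end{lemma}

\begin{proof}
On $\ol M{}^+=\sigma^*\gr\ol M$ we have $\theta=\theta_0+\sigma^*\vartheta$, where $\theta_0$ differentiates the coordinates. The two summands commute, $\theta_0^p=\theta_0$ and $\vartheta^p=0$. So $\theta-\theta^p=\sigma^*\vartheta$, and $U$ is invariant under both summands. Invariance under $\theta_0$ means that the reduced echelon basis of $U$ has entries in $k(t^p)$. Hence $U=\sigma^*G$ for a $\vartheta$-invariant subspace $G\subset\gr\ol M$.

Let $G_a$ be the projection to $\gr_a\ol M$ of $G\cap\bigoplus_{b\ge a}\gr_b\ol M$. Then $\bigoplus G_a$ is graded and $\vartheta$-invariant, and $(U\cap C_{a-1})/(U\cap C_a)$ maps isomorphically to $\sigma^*G_a$. By $(*)$ and Lemma~\ref{plus}, $\deg U\le p\sum\deg G_a\le0$.
\end{proof}

\begin{proposition}\label{key}
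Let $M$ be a filtered module with a Frobenius structure. Suppose that $\gr\ol M$ is semistable, and that every $\theta$-invariant subspace of $\ol M$ other than $0$ and $\ol M$ has negative degree. Then every nonzero overconvergent map $\Psi$, multiplied by a suitable power of $p$, satisfies
\begin{equation}\label{iso}
\Psi(M)=M^+,\qquad \Psi(\Lambda_s)=\Lambda_s^+\quad\text{for all }s\in\Sigma .
\end{equation}
\end{proposition}

\begin{proof}
Scale $\Psi$ so that it maps $M$ into $M^+$ and $\ol\Psi\ne0$. By Proposition~\ref{regular} it then maps $\Lambda_s$ into $\Lambda_s^+$. From $(*)$ and Lemma~\ref{subspaces} we get
\[
-\deg\ker\ol\Psi=\deg(\ol M/\ker\ol\Psi)\le\deg\operatorname{im}\ol\Psi\le0 .
\]
Hence $\ker\ol\Psi=0$. Since $\ol M$ and $\ol M{}^+$ both have degree $0$, property $(*)$ shows that $\ol\Psi$ maps $\ol\Lambda_s$ onto $\ol\Lambda{}_s^+$. Nakayama's lemma gives \eqref{iso}.
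\end{proof}

\section{The stable case}\label{sec:stable}

In this section we prove Theorem~\ref{main1}. We first construct the local lattices from the exponents.

\begin{lemma}\label{local}
Let $A$ be $W$ or a field of characteristic $0$. Let $P\in A[[z]][\delta]$ be monic of order $n$, with integer exponents $r_1\le\dots\le r_n$. If $A=W$, assume that $r_n-r_1<p$. Let $\omega$ be the class of $1$ in $A((z))[\delta]/A((z))[\delta]P$. This module has a basis
\[
e_i\in z^{-r_i}\delta^{i-1}\omega+\sum_{j<i}A((z))\,\delta^{j-1}\omega\qquad(1\le i\le n)
\]
whose $A[[z]]$-span is preserved by $\delta$ and has nilpotent residue. Any two bases whose spans have these two properties span the same lattice.
\end{lemma}

\begin{proof}
After replacing $\omega$ by $z^{-r_1}\omega$ we may assume that $r_1=0$. For $c=0,\dots,r_n$ we construct a triangular basis $(e_i)$ with leading terms $z^{-\min(r_i,c)}\delta^{i-1}\omega$, spanning a $\delta$-invariant lattice $\Lambda$. We arrange that the residue $B$ on $V=\Lambda/z\Lambda$ has eigenvalues $\max(r_i-c,0)$, and that it preserves the span of the $e_i$ with $r_i<c$ and is nilpotent there. For $c=0$ take $e_i=\delta^{i-1}\omega$.

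Suppose this is done for some $c<r_n$. Let $b$ and $a$ be the numbers of indices with $r_i<c$ and $r_i\le c$. Write $V_j$ for the span of $e_1,\dots,e_j$ in $V$. For $b<i<n$ the leading terms show that $Be_i\in e_{i+1}+V_i$. Hence
\[
V/V_b\cong A[X]/(X^{a-b}g(X)),\qquad g(X)=\prod_{i>a}(X-r_i+c),
\]
and $V_a/V_b$ corresponds to the polynomials of degree less than $a-b$. As $g(0)$ is a unit, $B$ is invertible on $U=B^nV$, and $U$ maps isomorphically onto the multiples of $X^{a-b}$. Therefore $V=V_a\oplus U$.

For $i>a$ let $u_i$ be the element of $e_i+Ae_1+\dots+Ae_a$ whose class lies in $U$, and replace $e_i$ by $z^{-1}u_i$. The new lattice is $\delta$-invariant because $BU\subset U$. Its residue acts on the span of $e_1,\dots,e_a$ as $B$ acts on $V/U$, and on the quotient as $B-1$ acts on $U$. This completes the step from $c$ to $c+1$.

For the last statement, let $Xz^{m}$ be the lowest term of the transition matrix between two such bases. Then $X$ is an eigenvector, with eigenvalue $\pm m$, of a nilpotent operator $X\mapsto B_1X-XB_2$. So $m=0$, and the same holds for the inverse matrix.
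\end{proof}

\begin{proposition}\label{operator}
Let $L$ have a Frobenius structure at a good prime $p$. Then $a_j\in\sO$ for all $j$. The module $M=\sO[\theta]/\sO[\theta]L$, with generator $\omega$, basis $b_i=\theta^{i-1}\omega$ and weights $w_i=i$, is a filtered module, and
\[
M^+=\sO[\theta]/\sO[\theta]L^\sigma,\qquad \deg\gr_i\ol M=d_i .
\]
A $\theta$-invariant subspace of $\ol M$ of codimension $m$ has degree at most $-h_m$. If $L$ is stable, then Proposition~\ref{key} applies to $M$.
\end{proposition}

\begin{proof}
The module of $L$ over $\sO[1/p]$ is isomorphic to its pullback by $\sigma^\nu$. For large $\nu$ the matrix of $\theta$ on this pullback has entries in $\sO$. Hence the $\sO$-span of all $\theta^i\omega$ is free of rank $n$. Its reduction is generated by $\omega$ over $k(t)[\theta]$, so $\omega,\dots,\theta^{n-1}\omega$ is a basis. This shows that $a_j\in\sO$.

The set $S$ is Galois stable and its points are distinct modulo $p$, so $S\subset\PP^1(W)$. Fix $s\in S$ and rewrite $L$ as a monic operator in $\delta$. Its coefficients have Gauss norm at most $1$. They have no pole in the residue disc of $s$, because $L$ is Fuchsian and this disc contains no other point of $S$. So they lie in $W[[z]]$. Lemma~\ref{local} with $r_i=N_s\rho_i(s)$ gives a basis
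\begin{equation}\label{leading}
e_i\in g_ib_i+\sum_{j<i}W((z))\,b_j,\qquad g_i=z^{-r_i}(\delta/\theta)^{i-1}.
\end{equation}
Here $\delta/\theta$ equals $\pm N_s$ at $0$ and $\infty$, and $N_s(t-s)/t$ at the other points. For $s\notin S$ we have $a_j\in W[[z]]$ and take $e_i=b_i$. Summation of $-\ord_z(g_i)/N_s$ over $S$ gives $d_i$. The description of $M^+$ follows from $\theta^{i-1}(\sigma^*\omega)=\sigma^*\wt b_i$.

Let $U\subset\ol M$ be $\theta$-invariant of codimension $m$. If $U$ contains an element $v\in \ol F_j\setminus\ol F_{j-1}$, then $v,\theta v,\dots,\theta^{n-j}v$ are independent, so $j>m$. Hence $U\to\ol M/\ol F_m$ is an isomorphism, and $\deg U\le-h_m$ by $(*)$. Finally, the graded $\vartheta$-invariant subspaces of $\gr\ol M$ are the spaces $\bigoplus_{i>m}\gr_i\ol M$, and these have degree $-h_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $L$ be stable, and scale $\Psi$ so that \eqref{iso} holds. At $s=0$, and at every $s\notin S$, the lattices $\Lambda_s$ and $\Lambda_s^+$ are spanned by $1,\theta,\dots,\theta^{n-1}$. So the matrices of $\Psi$ and $\Psi^{-1}$ have entries in $W[[z]]$ at all these points. Modulo any power of $p$ the entries are thus rational functions with poles only at $\infty$ and along $D=0$. This means that they lie in $R$.

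At $t=0$ the map $\Psi$ is multiplication by $\sum A_j(0)\theta^j$ on $\Z_p[\theta]/(\theta^n)$. It is invertible, so $A_0(0)$ is a unit and $\sA$ is integral. The same argument shows that $A_0(0)\ne0$ for every nonzero overconvergent map. Hence two Frobenius structures with $A_0(0)=1$ coincide.

Conversely, let $\sA$ be integral. Then $\Psi$ maps $M$ into $M^+$, and $\ol\Psi$ is bijective since it is so at $t=0$. By Proposition~\ref{regular} and $(*)$ it identifies all the lattices. The subspace $\ol\Psi{}^{-1}(C_m)$ has codimension $m$ and degree $-ph_m$. By Proposition~\ref{operator} we get $-ph_m\le-h_m$, that is, $h_m\ge0$.
\end{proof}

\section{The general case}\label{sec:general}

Here we prove Theorem~\ref{main2}. Let $L$ be as in that theorem and put $V=\Qb(t)[\theta]/\Qb(t)[\theta]L$. The monodromy at $0$ has a single Jordan block, so $V$ has at most one submodule of each dimension. Every submodule is therefore defined over $\Q$, and $V$ is irreducible.

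Lemma~\ref{local} attaches to $V$ a lattice $\Lambda_s$ at each $s\in\PP^1(\Qb)$, which does not depend on the cyclic vector. We define degrees and semistability as in Section~\ref{sec:lattices}, now over $\Qb$. For any cyclic vector $\omega$, formula \eqref{leading} shows that the span of $\omega,\dots,\theta^{i-1}\omega$ has degree $h_i$, computed for the operator which annihilates $\omega$. In particular $\deg V=0$. We call $\omega$ \emph{stable} if its operator is.

\begin{lemma}\label{unique-line}
Any two stable cyclic vectors of $V$ are proportional.
\end{lemma}

\begin{proof}
Let $F_i$ and $F'_i$ be the flags generated by stable vectors $\omega$ and $\omega'$. Suppose that $\omega'\in F_{j+1}\setminus F_j$ with $j\ge1$. Then $F'_{n-j}\to V/F_j$ is an isomorphism from a space of positive degree to a space of negative degree. This contradicts $(*)$.
\end{proof}

\begin{lemma}\label{simpson}
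There is a filtration $0=F_0\subset F_1\subset\dots\subset F_n=V$, not necessarily strict, such that $\theta F_a\subset F_{a+1}$ and $\gr V$ is semistable.
\end{lemma}

\begin{proof}
Consider all increasing filtrations $(F_a)_{a\in\Z}$ which start with $0$, end with $V$ and satisfy $\theta F_a\subset F_{a+1}$. By irreducibility, $F_a=F_{a+1}$ occurs only for $F_a=0$ or $V$. So at most $n-1$ terms differ from $0$ and $V$. The degrees of subspaces of $V$ are bounded above and have bounded denominators. We can thus choose a filtration for which $\sum_a\deg F_a$ is maximal, and shift it so that $F_0=0\ne F_1$.

Let $G=\bigoplus G_a$ be a graded $\vartheta$-invariant subspace of $\gr V$. Let $F'_a$ be the preimage of $G_{a+1}$ in $F_{a+1}$. Then $\theta F'_a\subset F'_{a+1}$ and $\sum\deg F'_a=\sum\deg F_a+\deg G$. Hence $\deg G\le0$.
\end{proof}

\begin{lemma}\label{spread}
For all but finitely many $p$, the module $V$ with this filtration gives a filtered module $M$ over $\sO$ with $\deg\ol F_a=\deg F_a$. Moreover $\gr\ol M$ is semistable, and every $\theta$-invariant subspace of $\ol M$ other than $0$ and $\ol M$ has negative degree.
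\end{lemma}

\begin{proof}
Choose a basis $(b_i)$ adapted to the filtration. Enlarge $S$ so that outside $S$ this basis spans $\Lambda_s$ and the matrix of $\theta$ is regular. For $s\in S$ choose an adapted basis of $\Lambda_s$ whose coordinates are Laurent polynomials in $z$. All these data are defined over a number field. For almost all $p$, an embedding of this field in $W[1/p]$ gives a filtered module with the same degrees.

Represent a subspace by a Pl\"ucker vector of coprime polynomials. Its orders at the finite points of $S$ are bounded. Its degree differs by a bounded amount from minus the largest degree of these polynomials. Both bounds are independent of $p$. So the proper nonzero $\theta$-invariant subspaces of degree $\ge0$ are parametrized by a constructible set in a scheme of finite type over the ring of definition. The same is true of the graded $\vartheta$-invariant subspaces of positive degree. These sets have no points over $\Qb$, by irreducibility and by Lemma~\ref{simpson}. Hence they have no points in characteristic $p$ for almost all $p$.
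\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Take a prime $p$ as in Lemma~\ref{spread} at which $L$ has a Frobenius structure. We may assume that $p$ is so large that $\Lambda_0$ is spanned over $W[[t]]$ by $1,\theta,\dots,\theta^{n-1}$. Then the residue on $\ol\Lambda_0$ has a nonzero $(n-1)$st power. Rational changes of basis preserve overconvergence, so $M$ has a Frobenius structure and Proposition~\ref{key} applies.

It follows that the residue on $\ol\Lambda{}_0^+$ also has a nonzero $(n-1)$st power. This residue is the Frobenius twist of the value of $\vartheta$ at $t=0$. Hence $\vartheta^{n-1}$ does not vanish at $t=0$, neither modulo $p$ nor in characteristic $0$. As $\vartheta$ raises weights by one, each of $\gr_1V,\dots,\gr_nV$ has dimension $1$.

Let $\omega^\natural\in F_1$ generate the lattice of $F_1$ at $0$. Then $\omega^\natural,\dots,\theta^{n-1}\omega^\natural$ is a basis of $\Lambda_0$ adapted to the filtration. The residue is nilpotent, so the operator $L^\natural$ which annihilates $\omega^\natural$ is of MUM type. Its numbers $h_m$ are the degrees of the $F_m$. For $0<m<n$ the subspace $\ol\Psi{}^{-1}(C_m)$ has degree $-ph_m$, and this is negative by Lemma~\ref{spread}. So $L^\natural$ is stable.

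By Lemma~\ref{unique-line} the line $F_1$ is unique. It is therefore defined over $\Q(t)$, and we can choose $\omega^\natural$ over $\Q(t)$. Equivalent operators have Frobenius structures at the same primes, and almost all primes are good for $L^\natural$. The last assertion now follows from Theorem~\ref{main1} and \cite[Theorem 1.4]{IN}.
\end{proof}

\section{The accessory parameters}\label{sec:accessory}

It remains to prove Theorem~\ref{main3} and Corollary~\ref{finite}. By \eqref{leading}, the module $\gr M$ with its lattices and the map $\vartheta$ depends only on the Riemann scheme. We show that its symmetries lift to $M$.

Let $T$ be a filtered module. By a \emph{section} of $T$ we mean an element which lies in $\Lambda_s$ for all $s$. Sections of $T^+$, of $\gr_aT$, and of their reductions modulo $p^j$ are defined in the same way. Modulo $p^j$ the coordinates of a section are rational functions with bounded poles, so the sections form a $W$-module of finite length.

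\begin{proposition}\label{lifting}
Let $T$ be a filtered module with a Frobenius structure which satisfies \eqref{iso}. Then every section $e$ of $\gr_aT$ with $\vartheta e=0$ is the class of an element $v\in F_a$ with $\theta v=0$.
\end{proposition}

\begin{proof}
Let $\sD_j$ be the module of sections of $T/p^j$ killed by $\theta$. Let $\sH_{j,a}$ be the module of sections of $\gr_aT/p^j$ killed by $\vartheta$. Taking leading terms gives injections
\begin{equation}\label{inject}
(\sD_j\cap F_a)/(\sD_j\cap F_{a-1})\longrightarrow\sH_{j,a}.
\end{equation}
We show by induction on $j$ that they are bijective for all $a$. The case $j=0$ is trivial.

Let $e\in\sH_{j,a}$. By induction there is $v\in F_a$ whose reduction modulo $p^{j-1}$ lies in $\sD_{j-1}$ and whose class in $\gr_aT/p^j$ is $e$. Then
\[
\theta v\in p^{j-1}F_a+p^jF_{a+1},\qquad
v\in(\Lambda_s\cap F_a)+p^{j-1}F_{a-1}+p^jF_a ,
\]
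where the second relation is read over $\sO_s$. Put $x=p^{a-1}v\in\wt T$. The first relation gives $p\theta x\in p^j\wt T$, so $\theta$ kills $\sigma^*x$ modulo $p^j$. The second shows that modulo $p^j$ the element $x$ is a $W[[z]]$-linear combination of the $\wt e_i$.

For $s\notin S$ we conclude that $\sigma^*x\in\Lambda_s^+$ modulo $p^j$. For $s\in S$ we get $\tau_s(x)\in\Lambda_s^+$ modulo $p^j$, and we claim that $\tau_s(x)\equiv\sigma^*x$. In \eqref{taylor} the terms with $1\le m<p$ vanish modulo $p^j$ because $p\delta x$ does. For $m\ge p$ we use $\delta x\in p^{j-1}T\otimes\sO_s$ and \eqref{estimate}, which give
\[
(p\delta)^mx/m!\in p^{j-1+\ell}\,T\otimes\sO_s\subset p^j\,\wt T\otimes\sO_s .
\]
This proves the claim. Hence $\Psi^{-1}(\sigma^*x)$ lies in $\sD_j$.

Let $X\subset\wt T/p^j$ be the $W$-module generated by all these $x$, for all $a$ and $e$. The filtration $F$ on $\wt T/p^j$ has graded pieces $\gr_aT/p^j$, and $x$ has leading term $e$. So the length of $X$ is at least $\sum_a\operatorname{length}\sH_{j,a}$. The map $\Psi^{-1}\circ\sigma^*$ embeds $X$ semilinearly into $\sD_j$. Comparing lengths, we see that all the maps \eqref{inject} are bijective.

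Now let $e$ be as in the proposition. For each $j$, its lifts to $\sD_j\cap F_a$ form a nonempty coset in a module of finite length. The inverse limit of these cosets is nonempty, and it provides $v$.
\end{proof}

We apply this to tensor constructions. Let $M$ and $M'$ be filtered modules with $\ell$ and $\ell'$ steps. Give $M\otimes M'$ the weights $w_i+w'_j-1$ and $M^\vee$ the weights $\ell+1-w_i$. Then $\wt{M\otimes M'}=\wt M\otimes\wt M'$ and $\wt{M^\vee}=p^{\ell-1}\wt M^\vee$. By the Leibniz rule, the maps $\tau_s$ respect tensor products and the duality pairing. Property \eqref{iso} therefore passes to duals and tensor products, provided that the number of steps stays below $p$.

\begin{proof}[Proof of Theorem~\ref{main3}]
Let $L$ and $L'$ have the given Riemann scheme and a Frobenius structure at $p$. By Propositions~\ref{operator} and~\ref{key}, their modules $M$ and $M'$ satisfy \eqref{iso}. So does $T=\operatorname{Hom}(M,M')$, which has $2n-1$ steps. The factors $g_i$ in \eqref{leading} are the same for both operators. Hence the map $\gr M\to\gr M'$ with $b_i\mapsto b'_i$ is a section of $\gr T$, and it is killed by $\vartheta$. Proposition~\ref{lifting} lifts it to a map $M\to M'$ which commutes with $\theta$ and respects the filtrations. This map sends $\omega$ to $\omega'$. Thus $L\omega'=0$, and $L=L'$.

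(i) Let $c_s=\rho_i(s)+\rho_{n+1-i}(s)$. The monic adjoint $L^*=\theta^n+\sum_j(-1)^j\theta^{n-j}\circ a_j$ defines the dual module, so it has a Frobenius structure. Its exponents are $-\rho_i(s)$ at $s=0,\infty$ and $n-1-\rho_i(s)$ elsewhere. Since $h_n=0$, there is $f\in\Q_p(t)$ which has order $c_s$ at $s=0,\infty$, order $c_s-n+1$ at the other points of $S$, and no further zeros or poles. The operator $fL^*f^{-1}$ has a Frobenius structure and the same Riemann scheme as $L$. Hence it equals $L$.

(ii) At each $s$ we now have $g_i=g_1\gamma^{i-1}$ for some $\gamma$. The lattice of $\gr_a(M\otimes M)$ is thus spanned by the elements $g_1^2\gamma^{a-1}b_i\otimes b_j$ with $i+j=a+1$. So every graded endomorphism with a matrix over $\Z$ in the basis $(b_i\otimes b_j)$ preserves all lattices.

We have $\vartheta b_i=b_{i+1}$, so $\vartheta$ is the raising operator of an irreducible representation of $\mathfrak{sl}_2$ on $\bigoplus\Q b_i$. In the tensor square, $b_1\otimes b_1$ generates the component of dimension $2n-1$. Let $\pi$ be a nonzero multiple, with integer entries, of the projector onto the sum of the other components. It is graded and commutes with $\vartheta$.

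The module $\operatorname{End}(M\otimes M)$ has $4n-3$ steps. So $\pi$ lifts to an endomorphism which commutes with $\theta$ and respects the filtration. The lift kills $\omega\otimes\omega$, and its rank is at least that of $\pi$. Hence $\omega\otimes\omega$ generates a differential module of rank at most $2n-1$.

Let $y_1,\dots,y_n$ be a basis of solutions of $L$. We have shown that the products $y_iy_j$ span a space of dimension at most $2n-1$. By Castelnuovo's lemma \cite[Chapter 4, \S3]{GH}, a set of at least $2n+1$ points in general position in $\PP^{n-1}$ which imposes only $2n-1$ conditions on quadrics lies on a rational normal curve. We apply this to general points of the curve $(y_1:\dots:y_n)$. It follows that $L$ has a basis of solutions of the form $v_1^iv_2^{n-1-i}$, $0\le i<n$. Thus $L$ is a symmetric power of the operator with solutions $v_1,v_2$. The coefficients of that operator are differential polynomials in $a_1$ and $a_2$, so they are rational functions.
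\end{proof}

\begin{proof}[Proof of Corollary~\ref{finite}]
We may assume that $S$ is Galois stable and contains $0$ and $\infty$. Any two of the operators have a Frobenius structure at a common large good prime. By Theorem~\ref{main3} it is enough to show that, after normalization, only finitely many Riemann schemes occur.

We first bound the denominators. Let $p$ be a large prime and $\zeta\in W$ a primitive $N_s$th root of unity. The substitution $z\mapsto\zeta z$ commutes with $\Psi$. It preserves $\Lambda_s$ by the uniqueness in Lemma~\ref{local}, and hence it preserves $\Lambda_s^+$. By \eqref{leading} and Lemma~\ref{plus}, its eigenvalues on these two lattices modulo $(p,z)$ are $\zeta^{-r_i}$ and $\zeta^{-pr_i}$ respectively. So multiplication by $p$ permutes the classes $\rho_i(s)\in\Q/\Z$. This holds for all large $p$. By Dirichlet's theorem, the denominator $m$ of any exponent therefore satisfies $\varphi(m)\le n$.

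Next, stability gives $d_n<0<d_1$. By \eqref{degrees} this implies
\[
\sum_{s\in S}\bigl(\rho_n(s)-\rho_1(s)\bigr)<(n-1)(|S|-2).
\]
Multiplying the solutions by a rational function, we can arrange that $0\le\rho_1(s)<1$ for all finite $s\in S$. This does not change the $d_i$. The Fuchs relation then bounds the exponents at $\infty$, and finitely many possibilities remain.
\end{proof}

\end{document}
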